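\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\title{Entangled States with No Metrological Advantage\\ in Any Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entangled state that does not beat separable states in phase estimation may start to do so when several copies are used together. We show that this activation is not always possible. For every $d\geq 50$ there is a Werner state on $\C^d\otimes\C^d$, with non-positive partial transpose, which obeys the separable bound on the quantum Fisher information for any number of copies and any local Hamiltonians. This remains true after arbitrary local operations, classical communication and postselection. Genuinely multipartite entangled states with the same property exist for any number of parties. The proof compares a fermionic model of the state with an explicit Gaussian ensemble. For two-qubit Werner states without communication we find the exact many-copy threshold: an advantage appears if and only if the visibility exceeds $p_*\approx0.6102$, and then three copies suffice.
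\end{abstract}

\section{Introduction}\label{sec1}

When entanglement is known to help in some task, it is natural to ask whether every entangled state helps. The question can be posed at three levels. One may be given a single copy of the state. One may be given many copies, on which each party acts jointly. Or one may in addition process these copies by local operations and classical communication, and keep only the favourable outcomes. Counterexamples at the first level are usually easy to find, but they often disappear at the second. A counterexample at the third level is a form of entanglement that cannot be turned into a resource for the task. To establish one, an inequality has to be proved uniformly in the number of copies and in the protocol.

The task considered here is phase estimation. A state $\rho$ shared by $N$ parties evolves under a Hamiltonian $h=h_1+\dots+h_N$, where $h_k$ acts on the $k$'th party. The precision with which the phase can be estimated is governed by the quantum Fisher information $F_Q(\rho,h)$ \cite{BC}. For separable states,
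\begin{gather}\label{eq_sep}
F_Q(\rho,h)\leq 4\sum_{k=1}^N\Var_\rho(h_k)\leq\sum_{k=1}^N\delta(h_k)^2,
\end{gather}
where $\delta(h_k)$ is the difference between the largest and smallest eigenvalue of $h_k$ \cite{GPS,GLM,PS}. The right hand side is the shot-noise limit, and a state that exceeds it is called metrologically useful.

Not every entangled state is useful in a single copy \cite{HGS}. On the other hand, very weak entanglement can suffice. There are useful bound entangled states \cite{CPHH,TV}, and bipartite states with positive partial transpose can come arbitrarily close to the largest possible Fisher information \cite{PTBV}. T\'oth, V\'ertesi, P.~Horodecki and R.~Horodecki \cite{TVHH} discovered that usefulness can also be activated: some states that are not useful become so when an ancilla or a second copy is added. Tr\'enyi et al.\ \cite{Trenyi} found a large class of states that become maximally useful in the limit of many copies. These results raise the question of whether the usefulness of every entangled state can be activated.

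For other tasks such questions have recently been answered. There are classical sources with bound information \cite{PGR}, and entangled states with no distillable secret key \cite{OpenAI}. Faisal \cite{Faisal} proved that some Werner states with non-positive partial transpose are undistillable, and Blakaj et al.\ \cite{Blakaj} showed that such a state can have zero key as well. By the examples above, undistillability does not decide the metrological question. Our general plan, however, comes from this line of work; see also the semidefinite formulation in \cite{Exact}. The plan is to find a single-copy certificate which says that the environment is well informed, and which survives tensor products and local operations. The certificate we need is constructed from scratch, and no result of those papers is used.

We give a negative answer at all three levels. Let $\F$ be the flip on $\C^d\otimes\C^d$ and consider the Werner state proportional to $1-t\F$ \cite{Werner}. Our main result, Theorem~\ref{thm_main}, says that for $0\leq t\leq 1/49$ every state that can be prepared from any number of its copies satisfies both inequalities in \eqref{eq_sep}. When $t>1/d$ this Werner state has non-positive partial transpose. The constant $1/49$ is not optimized, and we do not decide whether examples at the third level exist in local dimensions $3\leq d\leq49$.

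Section~\ref{sec2} fixes the setting. In Section~\ref{sec3} we introduce a class of states, called dominated, and prove that it is closed under tensor products and separable operations. In Section~\ref{sec4} we show that dominated states satisfy \eqref{eq_sep}, together with a version for noisy encodings. The main work is to find an entangled member of the class. Section~\ref{sec5} represents the Werner state by left and right multiplications in a Clifford algebra. In Section~\ref{sec6} this representation is compared with a Gaussian ensemble, which yields the main theorem and its multipartite form. Finally, Section~\ref{sec7} treats two-qubit Werner states at the second level, where the threshold can be found exactly. The numerical estimates for this are collected in Appendix~\ref{app}.

The following symbols are used in several sections.
\begin{center}
\begin{tabular}{rl}
$K$ & The space $K_1\otimes\dots\otimes K_N$ of the $N$ parties\\
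$\mathcal B(K)$ & The algebra of operators on $K$\\
$\langle a\rangle_\rho$ & The expectation $\tr(\rho a)$\\
$\mathfrak m(x,y)$ & The harmonic mean $2xy/(x+y)$, with $\mathfrak m(0,0)=0$\\
$H,\chi,\Phi$ & Space, vector and map of a commuting model\\
$\rho_\omega,z_\omega,M$ & An ensemble, its vectors in $H$, and the associated map\\
$\pi(a)$ & The quadratic element of the Clifford algebra attached to a matrix $a$\\
$Q_\Psi$ & The Choi form of a map $\Psi\colon\mathcal B(K)\to\mathcal B(H)$\\
$\kappa_Z$ & The contraction attached to a map $Z\colon\mathcal B(K)\to H$
\end{tabular}
\end{center}

\section{Fisher information and many-copy protocols}\label{sec2}

All Hilbert spaces are complex and finite-dimensional. Inner products are linear in the second argument, and $xy^*$ denotes the operator $v\mapsto\langle y,v\rangle x$. An operator on $K_k$ is identified with its extension to $K$. A \emph{local Hamiltonian} is a sum $h=\sum_kh_k$ of Hermitian operators $h_k\in\mathcal B(K_k)$.

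Let $\rho$ be a state with eigenvalues $\lambda_i$, and let $h_{ij}$ be the entries of $h$ in a corresponding orthonormal eigenbasis. The Fisher information of the family $e^{-i\theta h}\rho e^{i\theta h}$ is
\begin{gather}\label{eq_qfi}
F_Q(\rho,h)=2\sum_{\lambda_i+\lambda_j>0}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}|h_{ij}|^2
=4\langle h^2\rangle_\rho-4\sum_{i,j}\mathfrak m(\lambda_i,\lambda_j)|h_{ij}|^2 .
\end{gather}
We use three standard facts about the Fisher information of a differentiable family of states, see \cite{BC,TA}. It is convex under mixing with weights independent of $\theta$. It does not increase under partial traces. For a family of unit vectors $\psi_\theta$ it equals $4(\|\dot\psi\|^2-|\langle\psi,\dot\psi\rangle|^2)$. By purification, the last two facts give $F_Q(\rho,h)\leq4\Var_\rho(h)$.

\begin{Definition}
A state $\rho$ is \emph{useful} if $F_Q(\rho,h)>\sum_k\delta(h_k)^2$ for some local Hamiltonian~$h$.
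\end{Definition}

The value $\sum_k\delta(h_k)^2$ is attained by a pure product state. A state that is not useful therefore never does better than the best unentangled probe.

In a tensor product of two $N$-partite operators, the $k$'th party holds the $k$'th factor of both. A \emph{separable operation} is a map
\begin{gather*}
\rho\mapsto\sum_jA_j\rho A_j^*,\qquad A_j=A_{j,1}\otimes\dots\otimes A_{j,N},
\end{gather*}
where the sum is finite and the $A_{j,k}\colon K_k\to K_k'$ are arbitrary linear maps. No normalization is imposed.

\begin{Definition}
A state $\sigma$ is \emph{obtainable} from $\rho$ if it is the image of $\rho^{\otimes n}$ under a separable operation, for some $n\geq1$.
\end{Definition}

This covers local ancillas, any finite protocol of local operations and classical communication, and postselection on outcomes of arbitrarily small positive probability.

\section{The class of dominated states}\label{sec3}

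A separable state is described by a classical hidden variable, which the environment may be assumed to know. In the following definition the hidden variable is replaced by a quantum system on which the parties act through commuting operators. The environment still holds a classical variable $\omega$, and this variable is required to be at least as informative in a mean square sense.

\begin{Definition}\label{def_dom}
A positive operator $\rho$ on $K$ is \emph{dominated} if there exist
\begin{itemize}\itemsep=0pt
\item a Hilbert space $H$, a vector $\chi\in H$, and completely positive maps $\Phi_k\colon\mathcal B(K_k)\to\mathcal B(H)$ whose ranges commute for different $k$;
\item a finite measure space $(\Omega,\nu)$, and measurable families of positive operators $\rho_\omega$ on $K$ and vectors $z_\omega\in H$, with $\int\rho_\omega\,d\nu=\rho$ and $\int\tr(\rho_\omega)\|z_\omega\|^2d\nu<\infty$,
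\end{itemize}
such that the linear maps $\Phi,M\colon\mathcal B(K)\to\mathcal B(H)$ given by
\begin{gather*}
\Phi(a_1\otimes\dots\otimes a_N)=\Phi_1(a_1)\cdots\Phi_N(a_N),\qquad
M(a)=\int\tr(\rho_\omega a)\,z_\omega z_\omega^*\,d\nu
\end{gather*}
have the following properties:
\begin{enumerate}\itemsep=0pt
\item[(D1)] $\langle\chi,\Phi(a)\chi\rangle=\tr(\rho a)$ for all $a\in\mathcal B(K)$;
\item[(D2)] $\langle z_\omega,\chi\rangle=1$ for all $\omega$;
\item[(D3)] $\Phi-M$ is completely positive.
\end{enumerate}
\end{Definition}

The map $M$ is completely positive, and hence so is $\Phi$. The maps $\Phi_k$ need not be unital. This is what allows postselection to be included.

\begin{Lemma}\label{lem_row}
In the situation of Definition~\ref{def_dom} we have, for all $a\in\mathcal B(K)$,
\begin{gather*}
\Phi(a)\chi=\int\tr(\rho_\omega a)\,z_\omega\,d\nu .
\end{gather*}
\end{Lemma}
\begin{proof}
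By linearity we may assume $a\geq0$. Then $(\Phi-M)(a)$ is positive by (D3), and its expectation in $\chi$ vanishes by (D1) and (D2). It therefore annihilates $\chi$. By (D2), $M(a)\chi$ is the stated integral.
\end{proof}

\begin{Proposition}\label{prop_closed}
Tensor products of dominated operators are dominated, and so are their images under separable operations. In particular, every state obtainable from a dominated state is dominated.
\end{Proposition}
\begin{proof}
Let $\rho$ and $\rho'$ be dominated, and mark the data of $\rho'$ with primes. For $\rho\otimes\rho'$ take the vector $\chi\otimes\chi'$, the maps $\Phi_k\otimes\Phi'_k$, the product measure, the operators $\rho_\omega\otimes\rho'_{\omega'}$ and the vectors $z_\omega\otimes z'_{\omega'}$. Conditions (D1) and (D2) are clear, and (D3) follows from
\begin{gather*}
\Phi\otimes\Phi'-M\otimes M'=(\Phi-M)\otimes\Phi'+M\otimes(\Phi'-M').
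\end{gather*}

Next let $A=A_1\otimes\dots\otimes A_N$. For $A\rho A^*$ keep $\chi$ and $z_\omega$, and use the maps $a\mapsto\Phi_k(A_k^*aA_k)$ and the operators $A\rho_\omega A^*$. Both $\Phi$ and $M$ are then composed with the completely positive map $a\mapsto A^*aA$, so all three conditions persist.

It remains to treat a sum $\rho+\rho'$ of operators on the same space. Take $H\oplus H'$, the vector $\chi\oplus\chi'$, the maps $\Phi_k\oplus\Phi_k'$, and the disjoint union of the two ensembles with vectors $z_\omega\oplus0$ and $0\oplus z'_{\omega'}$. The resulting maps are $\Phi\oplus\Phi'$ and $M\oplus M'$, and the conditions hold again.
\end{proof}

\section{Fisher information of dominated states}\label{sec4}

Throughout this section $\rho$ is a dominated state. Let $\E$ denote integration with respect to the probability measure $\tr(\rho_\omega)\,d\nu$, and write $\langle a\rangle_\omega$ for the expectation of $a$ in the state $\rho_\omega/\tr\rho_\omega$.

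The key observation is that correlations between the parties force the expectation of a local Hamiltonian to fluctuate over the ensemble. Fluctuations of this kind do not contribute to the Fisher information.

\begin{Lemma}\label{lem_key}
For every local Hamiltonian $h=\sum_kh_k$,
\begin{gather}\label{eq_key}
\E\,\langle h\rangle_\omega^2\ \geq\ \sum_{k\neq l}\langle h_kh_l\rangle_\rho+\sum_k\langle h_k\rangle_\rho^2 .
\end{gather}
\end{Lemma}
\begin{proof}
Let $R_k=\Phi_k(1)^{1/2}$, and let $Y_k$ be the inverse of $R_k$ on its range, extended by zero on its kernel. Since $\pm\Phi_k(h_k)\leq\|h_k\|R_k^2$, the Hermitian operator $\Phi_k(h_k)$ vanishes on $\ker R_k$. Hence
\begin{gather*}
\Phi_k(h_k)=R_kS_kR_k,\qquad\text{where}\qquad S_k:=Y_k\Phi_k(h_k)Y_k .
\end{gather*}
The Hermitian operators $R_k,Y_k,S_k$ lie in the algebra generated by the range of $\Phi_k$, so those with different indices commute. Put $R=R_1\cdots R_N$ and $S=\sum_kS_k$. Then
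\begin{gather*}
\Phi(1)=R^2,\qquad\Phi(h_k)=RS_kR,\qquad\Phi(h_kh_l)=RS_kS_lR\quad(k\neq l).
\end{gather*}
By (D1), $\psi:=R\chi$ is a unit vector with $\langle\psi,S_k\psi\rangle=\langle h_k\rangle_\rho$ and $\langle\psi,S_kS_l\psi\rangle=\langle h_kh_l\rangle_\rho$ for $k\neq l$. As $\|S_k\psi\|^2\geq\langle\psi,S_k\psi\rangle^2$, the right hand side of \eqref{eq_key} is at most $\|S\psi\|^2$.

Let $v=\sum_kY_kS_kR_k\chi$. Since $R_kY_kS_k=S_k$, we have $Rv=S\psi$. Lemma~\ref{lem_row} gives
\begin{gather*}
\|S\psi\|^2=\langle v,\Phi(h)\chi\rangle=\E\big[\langle h\rangle_\omega\langle v,z_\omega\rangle\big],
\end{gather*}
while (D3) gives
\begin{gather*}
\E\,|\langle v,z_\omega\rangle|^2=\langle v,M(1)v\rangle\leq\langle v,\Phi(1)v\rangle=\|S\psi\|^2 .
\end{gather*}
The Cauchy--Schwarz inequality now yields $\|S\psi\|^2\leq\E\langle h\rangle_\omega^2$.
\end{proof}

\begin{Proposition}\label{prop_qfi}
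A dominated state satisfies \eqref{eq_sep} for every local Hamiltonian.
\end{Proposition}
\begin{proof}
By convexity, the variance bound and Lemma~\ref{lem_key},
\begin{gather*}
\tfrac14F_Q(\rho,h)\leq\E\big[\langle h^2\rangle_\omega-\langle h\rangle_\omega^2\big]
=\langle h^2\rangle_\rho-\E\langle h\rangle_\omega^2
\leq\sum_k\big(\langle h_k^2\rangle_\rho-\langle h_k\rangle_\rho^2\big).
\end{gather*}
The second inequality in \eqref{eq_sep} holds for every state.
\end{proof}

The argument is not restricted to unitary encodings. As in \cite{FI}, a noisy encoding can be handled through its Stinespring dilation.

\begin{Corollary}\label{cor_noisy}
Let $V_k(\theta)\colon K_k\to K_k'\otimes E_k$ be differentiable families of isometries, and let $V=\bigotimes_kV_k$. The Fisher information of the family $\tr_{E_1\cdots E_N}(V\rho V^*)$ is at most
\begin{gather*}
4\sum_k\big(\langle\dot V_k^*\dot V_k\rangle_\rho-|\langle V_k^*\dot V_k\rangle_\rho|^2\big).
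\end{gather*}
\end{Corollary}

This is exactly the Fisher information that the isometries produce on a product of local purifications of the marginals of $\rho$.

\begin{proof}
The operators $h_k=iV_k^*\dot V_k$ are Hermitian. With $h=\sum_kh_k$ we have
\begin{gather*}
iV^*\dot V=h,\qquad\dot V^*\dot V=\sum_k\dot V_k^*\dot V_k+\sum_{k\neq l}h_kh_l .
\end{gather*}
Purifying each member of the ensemble and using convexity bounds the Fisher information by $4\big(\langle\dot V^*\dot V\rangle_\rho-\E\langle h\rangle_\omega^2\big)$. Now apply Lemma~\ref{lem_key}.
\end{proof}

\section{A fermionic model for Werner states}\label{sec5}

We now take $N=2$ and $K=\C^d\otimes\C^d$, and consider the unnormalized Werner state
\begin{gather*}
\rho=1-s^2\F,\qquad0\leq s\leq1 .
\end{gather*}
Thus $\tr(\rho(a\otimes b))=\tr a\tr b-s^2\tr(ab)$. In this section we construct $H$, $\chi$ and $\Phi$ for $\rho$, and prove the estimates that will be needed for (D3). Spaces of matrices carry the Hilbert--Schmidt inner product $\tr(a^*b)$.

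Let $c_1,\dots,c_d$ be fermionic annihilation operators, so that $\{c_i,c_j\}=0$ and $\{c_i,c_j^*\}=\delta_{ij}$. They generate the Clifford algebra $\operatorname{End}(\bigwedge\C^d)$, with normalized trace $\tau$. Let $H$ be this algebra with inner product $\tau(x^*y)$, and let $\chi=1$. For a $d\times d$ matrix $a$ put
\begin{gather*}
\pi(a):=\sum_{i,j}a_{ij}(c_i^*c_j-c_jc_i^*).
\end{gather*}

\begin{Lemma}\label{lem_clifford}
The map $\pi$ is an isometry into $\chi^\perp$. There is a linear map $W\colon\mathcal B(K)\to\chi^\perp$ of norm at most $2$ such that
\begin{gather}\label{eq_product}
\pi(a)\pi(b)=\tr(ab)\,\chi+\pi(ab-ba)+W(a\otimes b).
\end{gather}
\end{Lemma}
\begin{proof}
The elements $f_i=\sqrt2c_i^*$ and $\bar f_i=\sqrt2c_i$ form an orthonormal basis of a subspace $V\subset H$. Another orthonormal basis of $V$ consists of the $2d$ anticommuting Hermitian unitaries $c_j+c_j^*$ and $i(c_j-c_j^*)$. The second basis shows that the antisymmetrized product, denoted by $\wedge$, identifies $\bigwedge V$ unitarily with $H$. For the matrix units we have $\pi(E_{ij})=f_i\wedge\bar f_j$, which proves the first statement.

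For $x,y\in\bigwedge^2V$ one has
\begin{gather*}
xy=\tau(xy)\chi+\tfrac12(xy-yx)+x\wedge y,
\end{gather*}
as is seen by taking $x$ and $y$ to be products of two elements of the second basis. Since $\pi(a)^*=\pi(a^*)$, we get $\tau(\pi(a)\pi(b))=\tr(ab)$. The anticommutation relations give $[\pi(a),\pi(b)]=2\pi([a,b])$. So \eqref{eq_product} holds with $W(a\otimes b)=\pi(a)\wedge\pi(b)$.

Finally, $W(E_{ij}\otimes E_{kl})=f_i\wedge\bar f_j\wedge f_k\wedge\bar f_l$ is either zero or, up to sign, an element of an orthonormal basis of $\bigwedge^4V$. Each basis element arises from at most four quadruples $(i,j,k,l)$. Hence $\|W\|^2\leq4$.
\end{proof}

Let $\mathsf L(x)$ and $\mathsf R(x)$ denote left and right multiplication by $x$ on $H$. Define
\begin{gather*}
\alpha(a):=\mathsf L(\tr a+\pi(a))=2\sum_{i,j}a_{ij}\,\mathsf L(c_i)^*\mathsf L(c_j),\\
\beta(b):=\mathsf R(\tr b-\pi(b))=2\sum_{i,j}b_{ij}\,\mathsf R(c_i)^*\mathsf R(c_j).
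\end{gather*}
Left and right multiplications commute. The expressions on the right therefore show that $\alpha$, $\beta$ and the three maps
\begin{gather*}
\Psi_1(a\otimes b)=\tr(b)\alpha(a),\qquad\Psi_2(a\otimes b)=\tr(a)\beta(b),\qquad\Psi_3(a\otimes b)=\alpha(a)\beta(b)
\end{gather*}
are completely positive. Our model consists of the completely positive maps
\begin{gather*}
\Phi_1(a)=(1-s)\tr(a)1+s\,\alpha(a),\qquad\Phi_2(b)=(1-s)\tr(b)1+s\,\beta(b).
\end{gather*}
Their ranges commute, and their product is
\begin{gather}\label{eq_Phi}
\Phi=(1-s)^2\tr(\cdot)1+s(1-s)(\Psi_1+\Psi_2)+s^2\Psi_3 .
\end{gather}

To describe the action on $\chi$, let $\tr_1$ and $\tr_2$ be the partial traces over the first and second factor. For $a\in\mathcal B(K)$ put
\begin{gather*}
Z_1(a)=\pi(\tr_2a),\qquad Z_2(a)=\pi(\tr_1a),\qquad Z_3(a)=Z_1(a\F)-Z_2(a\F).
\end{gather*}
On product operators $Z_3(a\otimes b)=\pi(ab-ba)$. From \eqref{eq_product} we obtain, for all $a\in\mathcal B(K)$,
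\begin{gather}
\Psi_1(a)\chi=\tr(a)\chi+Z_1(a),\qquad\Psi_2(a)\chi=\tr(a)\chi-Z_2(a),\nonumber\\
\Psi_3(a)\chi=\tr((1-\F)a)\chi+(Z_1-Z_2-Z_3-W)(a),\label{eq_Psirow}
\end{gather}
and consequently
\begin{gather}\label{eq_Phirow}
\Phi(a)\chi=\tr(\rho a)\chi+\big(sZ_1-sZ_2-s^2Z_3-s^2W\big)(a).
\end{gather}
In particular (D1) holds.

Complete positivity will be tested with quadratic forms. Let $(e_I)$ be an orthonormal basis of $K$, and let $v\colon K\to H$ be linear, with Hilbert--Schmidt norm $\|v\|$. For linear maps $\Psi\colon\mathcal B(K)\to\mathcal B(H)$ and $Z\colon\mathcal B(K)\to H$ define
\begin{gather*}
Q_\Psi(v):=\sum_{I,J}\langle ve_I,\Psi(e_Ie_J^*)ve_J\rangle,\qquad
\kappa_Z(v)\colon x\mapsto\sum_J\langle Z(e_Jx^*),ve_J\rangle .
\end{gather*}
Here $\kappa_Z(v)$ is a linear functional on $K$. Neither expression depends on the basis. By Choi's theorem \cite{Choi}, $\Psi$ is completely positive if and only if $Q_\Psi(v)\geq0$ for all $v$. When $v$ is fixed we write $Q_i=Q_{\Psi_i}(v)$, $\kappa_i=\kappa_{Z_i}(v)$ and $\kappa_W=\kappa_W(v)$.

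The functionals $\kappa_i$ cannot be bounded by $\|v\|$ independently of $d$. The next lemma bounds them instead by the forms that occur in \eqref{eq_Phi}.

\begin{Lemma}\label{lem_kappa}
If the range of $v$ lies in $\chi^\perp$, then
\begin{gather*}
\|\kappa_1\|^2\leq Q_1,\qquad\|\kappa_2\|^2\leq Q_2,\qquad\|\kappa_3\|=\|\kappa_1-\kappa_2\|,\qquad
\|\kappa_W\|^2\leq12Q_1+12Q_2+6Q_3 .
\end{gather*}
\end{Lemma}
\begin{proof}
Let $\Psi$ be completely positive. Put $Z(a)=\Psi(a)\chi$, and define $\sigma$ by $\tr(\sigma a)=\langle\chi,\Psi(a)\chi\rangle$. For $x\in K$ let $u=\chi x^*$. The sesquilinear form associated with $Q_\Psi$ takes the value $\kappa_Z(v)(x)$ on the pair $(u,v)$, and $Q_\Psi(u)=\langle x,\sigma x\rangle$. By the Cauchy--Schwarz inequality,
\begin{gather*}
\|\kappa_Z(v)\|^2\leq\|\sigma\|_{\rm op}\,Q_\Psi(v).
\end{gather*}
For $\Psi_1,\Psi_2,\Psi_3$ the operator $\sigma$ is $1$, $1$, $1-\F$ respectively. The multiples of $\chi$ in \eqref{eq_Psirow} do not contribute to $\kappa_Z(v)$. This gives the first two inequalities, as well as
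\begin{gather*}
\|\kappa_1-\kappa_2-\kappa_3-\kappa_W\|^2\leq2Q_3 .
\end{gather*}
The definition of $Z_3$ gives $\kappa_3=(\kappa_1-\kappa_2)\circ\F$, which proves the equality. It follows that $\|\kappa_W\|\leq2\sqrt{Q_1}+2\sqrt{Q_2}+\sqrt{2Q_3}$. Squaring gives the last inequality.
\end{proof}

\section{Domination of Werner states}\label{sec6}

It remains to construct the ensemble and the vectors $z_\omega$. By Lemma~\ref{lem_row} they have to reproduce \eqref{eq_Phirow}, and by (D3) their second moments have to be small. We obtain each term of \eqref{eq_Phirow} from a Gaussian variant of the estimator used for classical shadows \cite{HKP}. In this section $\E$ denotes expectation over a vector $g\in\C^m$ with independent standard complex Gaussian entries.

\begin{Lemma}\label{lem_gauss}
Let $U\colon\C^m\otimes\C^{m'}\to K$ be unitary, and let $Z_0\colon\mathcal B(\C^m)\to H$ be linear of norm at most $c$. Put
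\begin{gather*}
\rho_g=U(gg^*\otimes1)U^*,\qquad y_g=Z_0(gg^*-1),\qquad Z(a)=Z_0(\tr_2(U^*aU)).
\end{gather*}
Then $\E\rho_g=1$ and $\E[\tr(\rho_ga)y_g]=Z(a)$. Moreover, the map $\Theta(a)=\E[\tr(\rho_ga)y_gy_g^*]$ satisfies
\begin{gather*}
Q_\Theta(v)\leq2c^2\|v\|^2+\|\kappa_Z(v)\|^2
\end{gather*}
for all linear $v\colon K\to H$.
\end{Lemma}
\begin{proof}
The first two statements follow from $\E gg^*=1$ and $\E[\langle g,bg\rangle gg^*]=\tr(b)1+b$. For the third, use the basis $U(e_j\otimes e_l)$ of $K$ and write $v_{jl}=vU(e_j\otimes e_l)$. Then
\begin{gather*}
Q_\Theta(v)=\sum_l\E|\varphi_l|^2,\qquad\varphi_l=\sum_jg_j\langle y_g,v_{jl}\rangle .
\end{gather*}
Fix $l$ and let $O^j=Z_0^*v_{jl}$, so that $O^j_{ab}=\langle Z_0(E_{ab}),v_{jl}\rangle$. We have
\begin{gather*}
\varphi_l=\sum_{j,a,b}O^j_{ab}\,g_j(\bar g_ag_b-\delta_{ab})
=\sum_{j,a,b}O^j_{ab}\,w_{jab}+\sum_b\Big(\sum_jO^j_{jb}\Big)g_b,
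\end{gather*}
where $w_{jab}=g_jg_b\bar g_a-\delta_{ab}g_j-\delta_{aj}g_b$. By Wick's formula, the $w_{jab}$ are orthogonal to all coordinates of $g$, and
\begin{gather*}
\E[\bar w_{jab}w_{j'a'b'}]=\delta_{aa'}(\delta_{jj'}\delta_{bb'}+\delta_{jb'}\delta_{bj'}).
\end{gather*}
This Gram matrix is the identity plus a permutation matrix, so its norm is at most $2$. Therefore
\begin{gather*}
\E|\varphi_l|^2\leq2c^2\sum_j\|v_{jl}\|^2+\sum_b\Big|\sum_jO^j_{jb}\Big|^2 .
\end{gather*}
The number $\sum_jO^j_{jb}$ is the value of $\kappa_Z(v)$ on $U(e_b\otimes e_l)$. Summing over $l$ completes the proof.
\end{proof}

The maps $Z_1$, $Z_2$ and $W$ have the form required in this lemma. The commutator term $Z_3$ is reached through the unitaries $U_\pm=(1\pm i\F)/\sqrt2$. Indeed, $\tr_2(\F a\F)=\tr_1a$ and $\tr_2(\F a)=\tr_1(a\F)$, so
\begin{gather*}
Z_\pm(a):=\pi\big(\tr_2(U_\pm^*aU_\pm)\big)=\tfrac12(Z_1+Z_2\pm iZ_3)(a).
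\end{gather*}
In particular $-Z_3=iZ_+-iZ_-$. If the range of $v$ lies in $\chi^\perp$, the parallelogram law and Lemma~\ref{lem_kappa} give
\begin{gather}\label{eq_pm}
\|\kappa_{Z_+}(v)\|^2+\|\kappa_{Z_-}(v)\|^2=\tfrac12\|\kappa_1+\kappa_2\|^2+\tfrac12\|\kappa_1-\kappa_2\|^2\leq Q_1+Q_2 .
\end{gather}

\begin{Proposition}\label{prop_werner}
For every $d$ and $0\leq s\leq1/7$, the operator $\rho=1-s^2\F$ is dominated.
\end{Proposition}
\begin{proof}
We use $H$, $\chi$ and $\Phi$ from Section~\ref{sec5}, and apply Lemma~\ref{lem_gauss} five times, with the following data.
\begin{gather*}
\begin{array}{c|ccccc}
Z&Z_1&Z_2&Z_+&Z_-&W\\\hline
m&d&d&d&d&d^2\\
U&1&\F&U_+&U_-&1\\
Z_0&\pi&\pi&\pi&\pi&W\\
c&1&1&1&1&2\\
\text{weight }w&1/3&1/3&1/16&1/16&1/6\\
\text{coefficient }\gamma&s&-s&is^2&-is^2&-s^2
\end{array}
\end{gather*}
Let $\Omega$ be the disjoint union of the five Gaussian spaces and one further point. On each Gaussian space, let $\nu$ be $w$ times the Gaussian measure, and put
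\begin{gather*}
\rho_\omega=\rho_g,\qquad z_\omega=\chi+\frac\gamma w\,y_g .
\end{gather*}
The further point has measure $1$, operator $\frac1{24}1-s^2\F$ and vector $\chi$. This operator is positive because $s^2\leq1/49$. The five weights add up to $23/24$, so $\int\rho_\omega\,d\nu=\rho$. All $y_g$ lie in $\chi^\perp$, so (D2) holds.

It remains to prove (D3). By Lemma~\ref{lem_gauss} and \eqref{eq_Phirow},
\begin{gather*}
M(a)\chi=\tr(\rho a)\chi+\big(sZ_1-sZ_2+is^2Z_+-is^2Z_--s^2W\big)(a)=\Phi(a)\chi .
\end{gather*}
The map $\Phi-M$ commutes with taking adjoints, so its values and their adjoints all annihilate $\chi$. Hence $Q_{\Phi-M}(v)$ is unchanged when $v$ is composed with the projection onto $\chi^\perp$, and we may assume that the range of $v$ lies in $\chi^\perp$.

For such $v$, the form $Q_M(v)$ is the sum over the five columns of $|\gamma|^2w^{-1}Q_\Theta(v)$. Lemmas~\ref{lem_kappa} and~\ref{lem_gauss}, together with \eqref{eq_pm}, give
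\begin{align*}
Q_M(v)&\leq(3s^2+16s^4)\big(4\|v\|^2+Q_1+Q_2\big)+6s^4\big(8\|v\|^2+12Q_1+12Q_2+6Q_3\big)\\
&=(12s^2+112s^4)\|v\|^2+(3s^2+88s^4)(Q_1+Q_2)+36s^4Q_3 .
\end{align*}
On the other hand, by \eqref{eq_Phi},
\begin{gather*}
Q_\Phi(v)=(1-s)^2\|v\|^2+s(1-s)(Q_1+Q_2)+s^2Q_3 .
\end{gather*}
For $s\leq1/7$ we have
\begin{gather*}
12s^2+112s^4\leq\tfrac{100}{343}<(1-s)^2,\qquad4s+88s^3\leq\tfrac{284}{343}<1,\qquad36s^2<1 .
\end{gather*}
So each coefficient in the bound for $Q_M(v)$ is at most the corresponding coefficient of $Q_\Phi(v)$. Since the $Q_i$ are non-negative, $Q_{\Phi-M}(v)\geq0$.
\end{proof}

We have now collected everything needed for the main result.

\begin{Theorem}\label{thm_main}
Let $d\geq2$, $0\leq t\leq1/49$ and
\begin{gather*}
\rho_{d,t}=\frac{1-t\F}{d^2-td}.
\end{gather*}
Every state $\sigma$ obtainable from $\rho_{d,t}$ satisfies, for all local Hamiltonians,
\begin{gather*}
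F_Q(\sigma,h_1+h_2)\leq4\Var_\sigma(h_1)+4\Var_\sigma(h_2)\leq\delta(h_1)^2+\delta(h_2)^2 .
\end{gather*}
It also satisfies the bound of Corollary~\ref{cor_noisy}. In particular, for $d\geq50$ and $1/d<t\leq1/49$, the state $\rho_{d,t}$ is entangled, with non-positive partial transpose, and no useful state is obtainable from it.
\end{Theorem}
\begin{proof}
Multiplication by a positive constant is a separable operation. By Propositions~\ref{prop_werner} and~\ref{prop_closed}, with $s=\sqrt t$, the state $\sigma$ is therefore dominated. The bounds follow from Proposition~\ref{prop_qfi} and Corollary~\ref{cor_noisy}. The partial transpose of $1-t\F$ has the eigenvalue $1-td$ on $\sum_ie_i\otimes e_i$, and this is negative for $t>1/d$.
\end{proof}

Recall that an $N$-partite state is genuinely multipartite entangled if it is not a mixture of states each of which is separable across some bipartition of the parties. Even this form of entanglement need not lead past the shot-noise limit.

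\begin{Corollary}
For every $N\geq3$ there is a genuinely $N$-partite entangled state, with non-positive partial transpose across every bipartition, such that all states obtainable from it satisfy \eqref{eq_sep}.
\end{Corollary}
\begin{proof}
For $k=1,\dots,N-1$, give a copy of $\rho_{50,1/49}$ to the parties $k$ and $k+1$. Each copy is a dominated $N$-partite state, in which the other parties have the space $\C$ and act on $H$ by scalars. Their tensor product $\rho$ is dominated by Proposition~\ref{prop_closed}.

Every bipartition separates some pair $k,k+1$. The corresponding partial transpose of $\rho^{\otimes n}$ is thus a tensor product of Hermitian operators of trace one, at least one of which has a negative eigenvalue. It is therefore not positive.

Palazuelos and de Vicente \cite{PdV} proved that a finite-dimensional state which is entangled across every bipartition has a genuinely multipartite entangled tensor power. Such a power of $\rho$ has all the stated properties, by Propositions~\ref{prop_closed} and~\ref{prop_qfi}.
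\end{proof}

\section{Example: the case $d=2$}\label{sec7}

Every entangled two-qubit state is distillable \cite{HHH}, so a useful state is obtainable from it. If communication is left out, as in \cite{TVHH}, counterexamples exist already for two qubits. We determine which Werner states
\begin{gather*}
\varrho_p=p\,\psi_-\psi_-^*+\frac{1-p}4\,1,\qquad0\leq p\leq1,
\end{gather*}
can be activated in this setting. Here $\psi_-$ is the singlet, and $\varrho_p$ is entangled for $p>1/3$. We call $\varrho_p$ \emph{$n$-useful} if $\varrho_p^{\otimes n}\otimes\sigma_1\otimes\sigma_2$ is useful for some ancilla states $\sigma_1,\sigma_2$ held by the two parties.

The eigenvalues of $\varrho_p$ are $\lambda=(1+3p)/4$ and, three times, $\mu=(1-p)/4$. Define
\begin{gather*}
B_m=\sum_{i=0}^m\binom mi\,\mathfrak m\big(\lambda^i\mu^{m-i},\lambda^{m-i}\mu^i\big),\qquad
C_\ell=\sum_{j\text{ even}}\binom\ell j(2\mu)^jB_{\ell-j}.
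\end{gather*}

\begin{Lemma}\label{lem_qubit}
The state $\varrho_p$ is $n$-useful if and only if $p^\ell>2C_\ell$ for some $\ell\leq n$. If it is $n$-useful, then so is $\varrho_{p'}$ for all $p'\geq p$.
\end{Lemma}
\begin{proof}
By convexity we may take the ancillas to be pure. Adding constants, we may assume $\|h_k\|=\delta(h_k)/2$. Let $a$ and $b$ be the operators on $n$ qubits obtained from $h_1$ and $h_2$ by taking expectations in the ancilla states. Expand them in Pauli strings, with real coefficients,
\begin{gather*}
a=\sum_Pa_PP,\qquad b=\sum_P(-1)^{|P|}b_PP,
\end{gather*}
where $|P|$ is the number of non-identity factors of $P$. Then $\langle h_1h_2\rangle=\sum_Pp^{|P|}a_Pb_P$.

The vectors $\psi_T=(T\otimes1)\psi_-^{\otimes n}$, for Pauli strings $T$, form an eigenbasis of $\varrho_p^{\otimes n}$. Up to a phase, $P\otimes1$ maps $\psi_T$ to $\psi_{PT}$. Moreover $(P\otimes P)\psi_T=(-1)^{|P|+j}\psi_T$, where $j$ is the number of sites at which $P$ and $T$ anticommute. Hence
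\begin{gather*}
|\langle\psi_{PT},(a\otimes1+1\otimes b)\psi_T\rangle|^2=\big(a_P+(-1)^jb_P\big)^2 .
\end{gather*}
We insert this in the last sum of \eqref{eq_qfi}, to which only the support of the state contributes. Fix $P$ with $|P|=\ell$ and sum over $T$, using that $\mathfrak m$ is homogeneous of degree one. A site where $P$ is the identity contributes the factor $\lambda+3\mu=1$. Each of the $j$ anticommuting sites contributes $2\mu$. At the remaining $\ell-j$ sites, multiplication by $P$ exchanges the eigenvalues $\lambda$ and $\mu$, and together these sites contribute $B_{\ell-j}$. Thus
\begin{gather*}
\tfrac14F_Q=\langle h_1^2\rangle+\langle h_2^2\rangle
+\sum_P\Big(2p^{|P|}a_Pb_P-C_{|P|}(a_P+b_P)^2-C'_{|P|}(a_P-b_P)^2\Big),
\end{gather*}
where $C'_\ell\geq0$ is defined like $C_\ell$ with odd $j$.

If $p^\ell\leq2C_\ell$ for all $\ell\leq n$, then every term of the sum is non-positive, and $F_Q\leq\delta(h_1)^2+\delta(h_2)^2$. If $p^\ell>2C_\ell$, then $\ell\geq1$ because $C_0=1$. Taking $h_1=P$ and $h_2=(-1)^\ell P$ with $|P|=\ell$ gives $F_Q=8+8(p^\ell-2C_\ell)>8$, so the state is $n$-useful.

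For the last statement, $\varrho_p$ arises from $\varrho_{p'}$ by a depolarizing channel on the first qubit. Realize this channel by a unitary with a pure ancilla, followed by a partial trace. Omitting the partial trace does not decrease $F_Q$, and the unitary can be absorbed into $h_1$ without changing $\delta(h_1)$.
\end{proof}

The decisive case turns out to be $\ell=3$, where
\begin{gather*}
C_3=\frac{4\lambda^3\mu^3}{\lambda^3+\mu^3}+\frac{12\lambda\mu^2(\lambda+4\mu)}{\lambda+\mu}.
\end{gather*}
At $p=0.610$ one finds $p^3<0.2270<2C_3$, and at $p=0.611$ one finds $2C_3<0.2270<p^3$. Let $p_*$ be the largest solution of $p^3=2C_3$ between these two values. Numerically, $p_*\approx0.6102$.

\begin{Theorem}\label{thm_qubit}
If $p>p_*$, then $\varrho_p$ is $3$-useful. If $p\leq p_*$, then $\varrho_p$ is not $n$-useful for any $n$.
\end{Theorem}

In other words, the threshold does not improve after the third copy. The entangled states with $1/3<p\leq p_*$ cannot be activated by copies and ancillas.

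\begin{proof}
We have $p^3>2C_3$ on $(p_*,0.611]$, so the first statement follows from Lemma~\ref{lem_qubit}. At $p=p_*$ we have $p^3=2C_3$, and $p^\ell<2C_\ell$ for all $\ell\neq3$ by Lemma~\ref{lem_num} below. Hence $\varrho_{p_*}$ is not $n$-useful for any $n$. By the last part of Lemma~\ref{lem_qubit}, the same holds for all smaller $p$.
\end{proof}

\appendix
\section{Estimates for $C_\ell$}\label{app}

\begin{Lemma}\label{lem_num}
If $0.610\leq p\leq0.611$ and $\ell\neq3$, then $p^\ell<2C_\ell$.
\end{Lemma}
\begin{proof}
Put $x=2\sqrt{\lambda\mu}$, $y=2\mu$ and $\eta=\frac12\log(\lambda/\mu)$. On the given interval $x>y$ and
\begin{gather*}
x\geq0.524,\qquad y\geq0.194,\qquad\sech\eta=\frac x{\lambda+\mu}\geq0.651,\qquad\sech2\eta\geq0.268 .
\end{gather*}
Let $X_m$ be a sum of $m$ independent uniform signs and put $b_m=\E\sech(\eta X_m)$. Then $B_m=x^mb_m$, and
\begin{gather}\label{eq_C}
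C_\ell=\sum_{j\text{ even}}\binom\ell jy^jx^{\ell-j}b_{\ell-j}.
\end{gather}
We have $b_0=1$, and keeping only the terms with $|X_m|\leq2$ gives
\begin{gather*}
b_1\geq0.651,\quad b_2\geq0.634,\quad b_3\geq0.488,\quad b_4\geq0.509,\quad b_5\geq0.406,\quad b_6\geq0.438 .
\end{gather*}
Inserting these bounds in \eqref{eq_C} settles the cases $\ell\leq6$:
\begin{gather*}
\begin{array}{c|cccccc}
\ell&0&1&2&4&5&6\\\hline
2C_\ell\geq&2&0.682&0.423&0.158&0.089&0.068\\
p^\ell\leq&1&0.611&0.374&0.140&0.086&0.053
\end{array}
\end{gather*}

For larger $\ell$ we use that $b_m\geq0.92/\sqrt{m+1}$ for all $m$. This is clear for $m=0,2$. The other cases follow from $\binom{2r}r4^{-r}\geq1/(2\sqrt r)$. For odd $m$ it gives $\Pr(|X_m|=1)\geq\sqrt{2/(m+1)}$, and $0.651\sqrt2>0.92$. For even $m\geq4$ it gives $\Pr(X_m=0)\geq1/\sqrt{2m}$, while $\Pr(|X_m|=2)\geq\frac43\Pr(X_m=0)$. In that case $b_m\geq0.95/\sqrt m$.

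It follows from \eqref{eq_C} that
\begin{gather*}
2C_\ell\geq\frac{0.92}{\sqrt{\ell+1}}\big((x+y)^\ell+(x-y)^\ell\big)\geq\frac{0.92\cdot1.175^{\,\ell}}{\sqrt{\ell+1}}\,p^\ell .
\end{gather*}
The coefficient of $p^\ell$ exceeds $1$ at $\ell=7$ and increases from there on.
\end{proof}

\end{document}
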